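\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cof}{\rightarrowtail}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Cone}{Cone}

\title{Projective Cones and the Waldhausen Category of Controlled Simplicial Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ullmann's theorem that controlled modules over a
simplicial ring form a Waldhausen category with a cylinder functor, satisfying
the cylinder, saturation and extension axioms. We show that, up to controlled
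isomorphism, the cone on a module does not depend on its attaching maps. Cones
are therefore projective, and the gluing lemma and the extension axiom follow
together by splitting short exact sequences. The argument applies to
equivariant modules of any dimension. We also deduce Ullmann's comparison of
the finiteness conditions.
\end{abstract}

\section{Introduction}

In controlled algebra the generators of a module are placed at points of a
space $X$, and morphisms may move them only by a limited amount. The resulting
categories are used to deloop algebraic K-theory and to study the
Farrell--Jones Conjecture. Ullmann \cite{U} extended the construction to
simplicial rings. For a simplicial ring $R$, a discrete group $G$ and a free
$G$-equivariant control space $X$, he defined a category $\cC^G(X;R)$ of
controlled cellular $R$-modules. We give a new proof of his main result,
\cite[Theorems~1 and~3]{U}.

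\begin{mainthm}\label{thm:main}
With the cofibrations and homotopy equivalences of Section~\ref{sec:wald},
$\cC^G(X;R)$ is a Waldhausen category. The mapping cylinder is a cylinder
functor on it, and the cylinder, saturation and extension axioms hold.
\end{mainthm}

For K-theory one passes to the full subcategories
$\cC^G_f\subseteq\cC^G_{hf}\subseteq\cC^G_{hfd}$ of bl-finite, homotopy
bl-finite and homotopy bl-finitely dominated modules. The method also gives
the companion result \cite[Theorem~2]{U}.

\begin{mainthm}\label{thm:finite}
Each of these three subcategories inherits all the structure and properties in
Theorem~\ref{thm:main}. The inclusion $\cC^G_f\to\cC^G_{hf}$ induces an
equivalence on K-theory. The inclusion $\cC^G_f\to\cC^G_{hfd}$ induces a
bijection on $K_i$ for $i\geq1$ and an injection on $K_0$.
\end{mainthm}

\subsection{The idea of the proof}
Let $CM$ be the cone on $M$, and let $\gr M$ be the module with the same cells
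as $M$ and zero attaching maps. One formula, applied to each cell separately,
defines an isomorphism
\[
  C(\gr M)\cong CM .
\]
The formula is compatible with cellular submodules, so the isomorphism and its
inverse are automatically controlled. The left side is a direct sum, over the
cells of $M$, of modules induced from projective simplicial abelian groups.
Maps out of a cone can therefore be lifted one summand at a time, with no
compatibility conditions. It follows that a cofiber sequence splits if either
end is contractible, and the rest is formal.

\subsection{Structure of this article}
Sections~\ref{sec:control} and~\ref{sec:wald} contain the definitions and three
elementary lemmas on cells, which are checked in Section~\ref{sec:proofs1}.
Section~\ref{sec:proofs2} proves Theorem~\ref{thm:main}; its central step is
Lemma~\ref{lem:cone}. Section~\ref{sec:proofs3} is needed only for
Theorem~\ref{thm:finite}. No result of \cite{U} is used.

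\subsection{Previous results}
Controlled modules over discrete rings appear in \cite{PW,BFJR}. The
definitions below are those of \cite{U}, which follow Weiss \cite{We}. The
proof in \cite[Section~6]{U} starts from a controlled horn-filling lemma,
proved by induction over cells. It then straightens homotopies on mapping
cylinders, studies pushouts of acyclic cofibrations, and invokes the gluing
lemma for categories of cofibrant objects. The extension axiom takes a second
horn-filling induction and a further argument. Here
Proposition~\ref{prop:proj} and its formal consequences replace all of these
steps. For controlled retractive spaces, Ullmann and Winges \cite{UW} work from
a controlled homotopy extension property; see also \cite{BKW}.

For chain complexes it is classical that the cone of the identity does not
depend on the differential. The formal part of our argument is modeled on the
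theory of Frobenius categories \cite{Ha,Sch}. Waldhausen structures have been
obtained from related projectivity and injectivity hypotheses by Salch
\cite{Sal} and Sarazola \cite{Sar}. Ngopnang Ngomp\'e \cite{N} treats homotopy
equivalences of simplicial modules over a discrete ring, without control,
through the Dold--Kan correspondence. Our contribution is the controlled
decomposition of cones over an arbitrary simplicial ring, and its use for
Theorem~\ref{thm:main}. The ideas borrowed for Theorem~\ref{thm:finite} are
credited where they occur.

\subsection{Conventions}
Rings are unital, modules are left modules, and $\otimes$ is the degreewise
tensor product over $\Z$. The proof of Theorem~\ref{thm:main} uses two
classical facts.
\begin{itemize}
\item The \emph{Eilenberg--Zilber lemma} \cite[II.3]{GZ}: each simplex of a
simplicial set is $s^*y$ for a unique surjection $s$ and a unique nondegenerate
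simplex $y$.
\item The \emph{Dold--Kan theorem} \cite[III.2]{GJ}: normalization is an
equivalence from simplicial abelian groups to nonnegatively graded chain
complexes, and it takes homotopic homomorphisms to chain homotopic maps.
\end{itemize}
When taking K-theory we restrict the size of modules, as in \cite{U}, so that
the categories are small.

\section{Simplicial modules and control}\label{sec:control}

\subsection{Cellular modules}
For a simplicial $R$-module $M$ and a simplicial set $Y$ put
$M[Y]=M\otimes\Z[Y]$. A \emph{cellular module} is a union
$0=M^{-1}\subseteq M^0\subseteq\cdots$ in which $M^k$ is obtained from
$M^{k-1}$ by attaching copies of $R[\Delta^k]$ along $R[\partial\Delta^k]$. The
images of the top simplices are its \emph{cells}. The family $\diamond M$ of
cells is part of the data, and $|e|$ denotes the dimension of a cell $e$.

\begin{lem}\label{lem:basis}
A family of simplices of a simplicial $R$-module $M$ is the family of cells of
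a cellular structure if and only if, for every $n$, the elements $s^*e$ form an
$R_n$-basis of $M_n$. Here $e$ runs over the family and $s$ over the
surjections $[n]\to[|e|]$.
\end{lem}

A \emph{cellular submodule}, the analogue of a subcomplex, is a submodule
spanned degreewise by the elements $s^*e$ for $e$ in a subset of $\diamond M$.
Sums and intersections of cellular submodules are cellular, and correspond to
unions and intersections of sets of cells. We write $\gen{x}$ for the smallest
cellular submodule containing a simplex $x$.

\subsection{Control spaces}
A \emph{free $G$-equivariant control space} is a Hausdorff space $X$ with a
free $G$-action and two nonempty families $\cE$ and $\cF$. The members of $\cE$
are invariant symmetric relations on $X$ containing the diagonal, and those of
$\cF$ are invariant subsets of $X$. For $U\subseteq X$ put
\[
 U^E=\{x\in X\mid (x,y)\in E\text{ for some }y\in U\}.
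\]
For $E,E'\in\cE$ and $F,F'\in\cF$, each of $E\cup E'$ and $E\circ E'$ must lie
in a member of $\cE$, and each of $F\cup F'$ and $F^E$ in a member of $\cF$.

\subsection{Controlled simplicial modules}
Consider cellular modules $M$ with an $R$-linear $G$-action permuting the cells
and an equivariant map $\kappa\colon\diamond M\to X$. The action on cells is
then free. We call $\kappa(e)$ the \emph{position} of $e$ and abbreviate
$\{\kappa(e)\}^E$ to $e^E$. Let $M(U)$ be the largest cellular submodule whose
cells all have positions in $U$. It need not be $G$-invariant.

A map $f\colon M\to N$ is \emph{$E$-controlled} if $f(e)\in N(e^E)$ for every
cell $e$. Equivalently, all cells of $\gen{f(e)}$ have positions in $e^E$. Such
a map satisfies
\begin{equation}\label{eq:control}
  f(M(U))\subseteq N(U^E)\qquad\text{for all }U\subseteq X.
\end{equation}
It is \emph{controlled} if it is $E$-controlled for some $E\in\cE$. Sums,
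negatives and, by \eqref{eq:control}, composites of controlled maps are
controlled. The module $M$ is \emph{$E$-controlled} if its identity is, and if
$\kappa(\diamond M)$ lies in a member of $\cF$. The controlled modules and the
equivariant controlled $R$-linear maps form the category $\cC=\cC^G(X;R)$.

A \emph{cellular inclusion} is the inclusion of an invariant cellular
submodule, with the induced positions. By Lemma~\ref{lem:basis}, any map in
$\cC$ that sends cells injectively to cells and preserves positions is a
cellular inclusion. If it is bijective on cells, it is an isomorphism in $\cC$.

\begin{lem}\label{lem:product}
For $M\in\cC$, the module $M[Y]$ is cellular. Its cells are the elements
$s^*e\otimes y$, where $e\in\diamond M$, $s$ is surjective, and $(s,y)$ is a
nondegenerate simplex of $\Delta^{|e|}\times Y$. We say that such a cell
\emph{lies over $e$}, and give it the position $\kappa(e)$. Then $M[Y]$ is an
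object of $\cC$, functorial in $M$ and $Y$. If $L\subseteq M$ is a cellular
submodule and $Y'\subseteq Y$, then $L[Y']$ is a cellular submodule of $M[Y]$.
\end{lem}

\section{Waldhausen categories of controlled modules}\label{sec:wald}

\subsection{Cofibrations}
A \emph{cofibration} $A\cof B$ is a map that is isomorphic, as an arrow of
$\cC$, to a cellular inclusion.

\begin{lem}\label{lem:pushout}
Let $A\subseteq B$ be a cellular inclusion and $f\colon A\to N$ a map in $\cC$.
The pushout $B\cup_AN$ of simplicial modules is a pushout in $\cC$. Its cells
are $\diamond N\sqcup(\diamond B\smallsetminus\diamond A)$, with their given
positions.
\end{lem}

In particular, direct sums exist and $\cC$ is additive. A \emph{cofiber
sequence} is a sequence isomorphic to $A\subseteq B\to B/A$ for a cellular
inclusion. Its second map is a cokernel of the first. Since
$A(U)=A\cap B(U)$, the first is also a kernel of the second in $\cC$. So a
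section of the second map, or a retraction of the first, gives a splitting
$B\cong A\oplus B/A$ in $\cC$.

\subsection{Cylinders and weak equivalences}
Write $M[0]$ and $M[1]$ for the two ends of $M[\Delta^1]$, and
$\pr\colon M[\Delta^1]\to M$ for the projection. A \emph{homotopy} from $f$ to
$g$ is a map $M[\Delta^1]\to N$ in $\cC$ restricting to $f$ on $M[0]$ and to
$g$ on $M[1]$. The weak equivalences are the resulting homotopy equivalences,
which we simply call \emph{equivalences}.

The \emph{mapping cylinder} of $f\colon A\to B$ is
$T(f)=A[\Delta^1]\cup_{A[1]}B$. It comes with the front inclusion of $A=A[0]$,
the back inclusion of $B$, and the projection $p\colon T(f)\to B$ given by
$f\circ\pr$ and $\id_B$. For $A=0$ we choose the pushout to be $B$ itself.

\subsection{The axioms}
Theorem~\ref{thm:main} asserts the following \cite[1.1, 1.2, 1.6]{Wa}.
\begin{description}
\item[Cofibrations.] They form a subcategory containing all isomorphisms and
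all maps $0\to A$. Pushouts of cofibrations exist and are cofibrations.
\item[Equivalences and saturation.] Isomorphisms are equivalences. If two of
$f$, $g$, $gf$ are equivalences, so is the third.
\item[Gluing.] A pointwise equivalence between diagrams of the form
$B\leftarrowtail A\to N$ induces an equivalence of pushouts.
\item[Extension.] A map of cofiber sequences that is an equivalence at both
ends is an equivalence in the middle.
\item[Cylinder functor.] We have $T(0\to B)=B$, with projection and back
inclusion the identity. The assignment $f\mapsto(A\oplus B\to T(f))$ takes
values in cofibrations and is exact. That is, it preserves zero, pointwise
equivalences, and pushouts along pointwise cofibrations; and for a pointwise
cofibration from $f$ to $f'\colon A'\to B'$, both $A\oplus B\to A'\oplus B'$
and
\begin{equation}\label{eq:cyl}
 (A'\oplus B')\cup_{A\oplus B}T(f)\longrightarrow T(f')
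\end{equation}
are cofibrations.
\item[Cylinder axiom.] The projection $p$ is an equivalence.
\end{description}

\subsection{Finiteness conditions}
A module is \emph{bl-finite} if its cells have bounded dimension and each point
of $X$ has a neighborhood whose preimage under $\kappa$ is finite. These
modules form $\cC_f$. The modules equivalent to one of them form $\cC_{hf}$,
and their retracts up to homotopy form $\cC_{hfd}$. By
Lemma~\ref{lem:complement}, $\cC_{hfd}$ also consists of the strict retracts of
objects of $\cC_{hf}$. A map in one of these full subcategories is a
cofibration or an equivalence if it is one in $\cC$.

\section{Proofs I: cells and control}\label{sec:proofs1}

\begin{proof}[Proof of Lemma~\ref{lem:basis}]
The simplices of $\Delta^k$ outside $\partial\Delta^k$ are the surjections onto
$[k]$. So attaching a cell $e$ adds exactly the basis elements $s^*e$.
Conversely, given such bases, let $M^k$ be the span of the $s^*e$ with
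$|e|\leq k$. It is closed under degeneracies and contains all simplices of
degree at most $k$, so it is a submodule. The faces of a $k$-cell lie in
$M^{k-1}$. Attaching the $k$-cells along these faces gives $M^k$, as one sees
on bases.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
The elements $s^*e\otimes y$, with $s$ surjective and $y\in Y_n$, form a basis
of $M[Y]_n$. By the Eilenberg--Zilber lemma, $(s,y)$ is uniquely a degeneracy
of a nondegenerate pair $(s',y')$, and $s$ is surjective exactly when $s'$ is.
Lemma~\ref{lem:basis} now gives the cellular structure, and shows that $L[Y']$
is a cellular submodule. Given $f\colon M\to N$ and $Y\to Y''$, the induced map
sends a cell over $e$ into $\gen{f(e)}[Y'']$. It is therefore $E$-controlled if
$f$ is. Applied to identities, this shows that $M[Y]$ is controlled.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pushout}]
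Let $P=B\cup_AN$, with the canonical map $j\colon B\to P$. In each degree $A$
is spanned by part of the basis of $B$, so Lemma~\ref{lem:basis} gives the
stated cells. Their positions lie in a member of $\cF$.

Let $f$ be $E$-controlled and $B$ be $E'$-controlled. For $e\in\diamond B$ put
$U=e^{E'}$. By \eqref{eq:control} we have
$f(\gen{e}\cap A)\subseteq N(U^E)$, so $j(\gen{e})+N(U^E)$ is a cellular
submodule of $P$. It contains $j(e)$, and its cells have positions in $U^E$.
As $N$ is controlled, it follows that $j$ and $P$ are controlled. Finally,
control is tested on cells, so a map out of $P$ is controlled if its
restrictions to $B$ and $N$ are.
\end{proof}

\section{Proofs II: the Waldhausen structure}\label{sec:proofs2}

\subsection{Cofibrations}\label{sub:cof}
Isomorphisms and the maps $0\to A$ are cofibrations. By
Lemma~\ref{lem:pushout}, pushouts of cofibrations exist and are cofibrations.
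Pushing out along an isomorphism shows that every cofibration with source $A$
is a cellular inclusion of $A$ itself followed by an isomorphism. Given
cofibrations $A\to B\to B'$, we may therefore replace first $B$ and then $B'$
by isomorphic objects so that both maps are cellular inclusions. Then so is
their composite. This proves the cofibration axioms.

\subsection{Homotopies}
Define the \emph{cone} $CM=M[\Delta^1]/M[1]$, and let $\iota\colon M\to CM$ be
the inclusion of $M[0]$. The same definition applies to simplicial abelian
groups. In degree $n$, $CM$ is a sum of $n+1$ copies of $M_n$, so $C$ is exact
on simplicial modules and commutes with sums and unions. If $L\subseteq M$ is a
cellular submodule, then $CL$ is the cellular submodule of $CM$ formed by the
cells over cells of $L$. In particular, $C$ preserves cofiber sequences.

A map $H$ is a homotopy from $f$ to $g$ exactly when $H-g\circ\pr$ vanishes on
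$M[1]$ and restricts to $f-g$ on $M[0]$. Thus
\begin{equation}\label{eq:null}
  f\simeq g\quad\Longleftrightarrow\quad f-g\text{ factors through }
  \iota\colon M\to CM .
\end{equation}
As $\iota$ is natural, the null-homotopic maps form a two-sided ideal. The
quotient $h\cC$ is an additive category, and the equivalences are the maps that
become invertible in it. Hence they include the isomorphisms and satisfy the
saturation axiom.

Call $M$ \emph{contractible} if $\id_M\simeq0$, that is, if $M$ is zero in
$h\cC$. Every cone is contractible. Indeed,
$\max\colon\Delta^1\times\Delta^1\to\Delta^1$ induces a retraction $CCM\to CM$
of $\iota$. It is controlled because it sends $CC\gen{e}$ into $C\gen{e}$ for
every cell $e$ of $M$.

\subsection{The cylinder functor}\label{sub:cyl}
The projection $p$ is a retraction of the back inclusion $B\cof T(f)$, whose
quotient is $CA$. So $T(f)\cong B\oplus CA$, with $p$ the first projection.
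This proves the cylinder axiom. By saturation, $T$ preserves pointwise
equivalences, and so does $\oplus$.

The cells of $T(f)$ are those of $A[0]$, those of $B$, and the \emph{inner}
cells of $A[\Delta^1]$, meaning those in neither end. Hence
$A\oplus B\to T(f)$ is a cellular inclusion. Up to isomorphism, a pointwise
cofibration $f\to f'$ consists of cellular inclusions $A\subseteq A'$ and
$B\subseteq B'$. The list of cells shows that $A\oplus B\to A'\oplus B'$ and
\eqref{eq:cyl} are injective on cells, so they are cellular inclusions. For any
map of arrows $f\to g$, the same list shows that
$T(f')\cup_{T(f)}T(g)\to T(f'\cup_fg)$ is bijective on cells. All these maps
preserve positions. So $T$, like $\oplus$, preserves the required pushouts, and
$T$ is a cylinder functor.

\subsection{Cones are projective}
Put $S^n=\Z[\Delta^n]/\Z[\partial\Delta^n]$ and $D^n=CS^n$. Then $D^n$ is
\emph{a projective simplicial abelian group}. Indeed, it is degreewise free and
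contractible, so its normalization is an acyclic complex of free abelian
groups. The groups of cycles are free, so this complex is a direct sum of
complexes $\Z\xrightarrow{\id}\Z$. These are projective, and the Dold--Kan
theorem gives the claim. For each $n$ we fix a section
\[
  \sigma_n\colon D^n\longrightarrow C\Z[\Delta^n]
\]
of the quotient map.

For $M\in\cC$ let
\[
 \gr M=\bigoplus_n M^n/M^{n-1}=\bigoplus_{e\in\diamond M}R\otimes S^{|e|}.
\]
This is an object of $\cC$ with the same cells and positions as $M$, and $G$
permutes the summands. Its cone is $\bigoplus_eR\otimes D^{|e|}$.

\begin{lem}\label{lem:cone}
There is an isomorphism $\Phi\colon C(\gr M)\to CM$ in $\cC$.
\end{lem}

\begin{proof}
Let $\chi_e\colon\Z[\Delta^{|e|}]\to M$ classify the cell $e$. On the summand
indexed by $e$, define $\Phi$ as the $R$-linear extension of
\[
 D^{|e|}\xrightarrow{\ \sigma_{|e|}\ }C\Z[\Delta^{|e|}]
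 \xrightarrow{\ C\chi_e\ }CM .
\]
Since $g\chi_e=\chi_{ge}$ for $g\in G$, the map $\Phi$ is equivariant.

Let $L\subseteq M$ be any cellular submodule. Then $\Phi$ maps $C(\gr L)$ into
$CL$, and $C(\gr L^n)$ into $C(L^n)$ for each $n$. The $n$th quotients of both
filtrations are $C(L^n/L^{n-1})$, the sum of one copy of $R\otimes D^n$ for
each $n$-cell of $L$. On this quotient $\Phi$ induces the identity, because
$\sigma_n$ is a section. The filtrations start at zero and are exhaustive, so
$\Phi$ maps $C(\gr L)$ bijectively onto $CL$.

Taking $L=M$ shows that $\Phi$ is bijective. Now let $M$ be $E$-controlled and
take $L=\gen{e}$. The cellular submodules $C(\gr L)$ and $CL$ contain all cells
over $e$, and all their cells have positions in $e^E$. They correspond under
$\Phi$, so both $\Phi$ and $\Phi^{-1}$ are $E$-controlled.
\end{proof}

\begin{prop}\label{prop:proj}
Let $A\cof B\xrightarrow{\pi}Q$ be a cofiber sequence. Every map $CM\to Q$ in
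$\cC$ lifts to a map $CM\to B$ in $\cC$.
\end{prop}

\begin{proof}
We may assume that $Q=B/A$ for a cellular inclusion. By Lemma~\ref{lem:cone} it
suffices to lift a map $u\colon\bigoplus_eR\otimes D^{|e|}\to Q$. Let $u$ be
$E$-controlled and $B$ be $E'$-controlled. Each cell of $Q$ is the image of a
cell of $B$ with the same position, so
\[
  Q(U)\subseteq\pi\bigl(B(U^{E'})\bigr)\qquad\text{for all }U\subseteq X.
\]
All cells of the summand indexed by $e$ have position $\kappa(e)$, so $u$ maps
this summand into $Q(e^E)$. Since $D^{|e|}$ is projective, the resulting map
$D^{|e|}\to Q(e^E)$ lifts to $B((e^E)^{E'})$. Choose such a lift for one cell
$e$ in each $G$-orbit, and extend $R$-linearly and equivariantly. This is
possible because $G$ acts freely on the cells. As $E$ and $E'$ are invariant,
the lift is controlled by any member of $\cE$ containing $E'\circ E$.
\end{proof}

\subsection{Splitting cofiber sequences}

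\begin{lem}\label{lem:split}
A cofiber sequence $A\xrightarrow{i}B\xrightarrow{\pi}Q$ splits if $Q$ is
contractible, or if $i$ has a left inverse up to homotopy.
\end{lem}

\begin{proof}
If $Q$ is contractible, $\id_Q$ factors through $CQ$. By
Proposition~\ref{prop:proj} it lifts to $B$, which gives a section of $\pi$.

Suppose that $ri\simeq\id_A$. By \eqref{eq:null}, $\id_A-ri=h\iota_A$ for some
$h\colon CA\to A$. The cofiber sequence $CA\cof CB\to CQ$ splits by the first
case. Let $\rho\colon CB\to CA$ be a retraction. Then
$\rho\iota_Bi=\rho\,(Ci)\,\iota_A=\iota_A$, so $r+h\rho\iota_B$ is a retraction
of $i$.
\end{proof}

\begin{cor}\label{cor:contr}
Let $A\xrightarrow{i}B\to Q$ be a cofiber sequence.
\begin{enumerate}
\item The map $i$ is an equivalence if and only if $Q$ is contractible.
\item If two of $A$, $B$, $Q$ are contractible, so is the third.
\end{enumerate}
\end{cor}

\begin{proof}
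Under each of these hypotheses, either $Q$ is contractible or $i$ has a left
homotopy inverse (the zero map, if $A$ is contractible). So the sequence
splits. For $B=A\oplus Q$ both claims hold because $h\cC$ is additive.
\end{proof}

\subsection{The gluing lemma and the extension axiom}

\begin{prop}\label{prop:three}
In a map of cofiber sequences
\[
\begin{CD}
 A @>>> B @>>> Q\\
 @VaVV @VbVV @VqVV\\
 A' @>>> B' @>>> Q'
\end{CD}
\]
if two of $a$, $b$, $q$ are equivalences, so is the third.
\end{prop}

\begin{proof}
Let $\Cone(f)$ be the quotient of $T(f)$ by the front inclusion. By the
cylinder axiom, $f$ is an equivalence exactly when that inclusion is one. By
Corollary~\ref{cor:contr}(1), this holds exactly when $\Cone(f)$ is
contractible.

We may assume that $A\to B$ and $A'\to B'$ are cellular inclusions. Then so is
$\Cone(a)\to\Cone(b)$. The remaining cells of $\Cone(b)$ are the cells of $B'$
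outside $A'$ and the inner cells over cells of $B$ outside $A$. They map
bijectively to the cells of $\Cone(q)$, preserving positions. So
\[
  \Cone(a)\cof\Cone(b)\longrightarrow\Cone(q)
\]
is a cofiber sequence, and Corollary~\ref{cor:contr}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The extension axiom is one case of Proposition~\ref{prop:three}. For gluing,
consider a pointwise equivalence from $B\leftarrowtail A\to N$ to
$B'\leftarrowtail A'\to N'$. By the proposition, $B/A\to B'/A'$ is an
equivalence. Apply the proposition again to
\[
\begin{CD}
 N @>>> B\cup_AN @>>> B/A\\
 @VVV @VVV @VVV\\
 N' @>>> B'\cup_{A'}N' @>>> B'/A'
\end{CD}
\]
to see that the middle map is an equivalence. The other axioms were verified in
Sections~\ref{sub:cof}--\ref{sub:cyl}.
\end{proof}

\section{Proofs III: finiteness conditions and K-theory}\label{sec:proofs3}

\subsection{The three subcategories}
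A full subcategory of $\cC$ containing $0$ inherits everything in
Theorem~\ref{thm:main} if it is closed under $T$ and, up to isomorphism, under
pushouts along cofibrations. We check this in the three cases.

\subsubsection*{Bl-finite modules}
The cells of $M[\Delta^1]$ over $e$ are finite in number and have dimension at
most $|e|+1$. So $\cC_f$ is closed under $T$. It is also closed under pushouts
along cellular inclusions. It remains to show that a cofibration $A\cof B$ in
$\cC_f$ is isomorphic to a cellular inclusion in $\cC_f$. We use the
repositioning idea sketched in \cite[Section~7.2]{U}.

By Section~\ref{sub:cof} there are a cellular inclusion $A\subseteq P$ in $\cC$
and an isomorphism $\theta\colon B\to P$ under $A$. Since
$P=\sum_{b\in\diamond B}\gen{\theta b}$, we can choose equivariantly, for each
cell $d$ of $P$ outside $A$, a cell $b(d)$ of $B$ such that $d$ is a cell of
$\gen{\theta b(d)}$. Move $d$ to the position of $b(d)$. If $\theta$ is
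$E$-controlled, every cell moves within $E$. So the result $P'$ is a controlled
module, the identity $P\to P'$ is an isomorphism in $\cC$, and $A\subseteq P'$
is a cellular inclusion.

By induction on $n$, a simplex of degree $n$ lies in a cellular submodule with
finitely many cells, all of dimension at most $n$. Hence $d\mapsto b(d)$ has
finite fibers and $|d|\leq|b(d)|$. As $A$ and $B$ are bl-finite, so is $P'$.

\subsubsection*{Homotopy bl-finite and dominated modules}

\begin{lem}\label{lem:complement}
A module $M$ lies in $\cC_{hfd}$ if and only if $M\oplus M'\in\cC_{hf}$ for
some $M'\in\cC$. Such a \emph{complement} $M'$ again lies in $\cC_{hfd}$.
\end{lem}

\begin{proof}
Suppose that $i\colon M\to W$ has a left homotopy inverse and $W$ is bl-finite.
Then $M\cof T(i)$ also has one, and Lemma~\ref{lem:split} gives
$M\oplus\Cone(i)\cong T(i)\simeq W$. Conversely, a summand of an object of
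$\cC_{hf}$ is a homotopy retract of a bl-finite module.
\end{proof}

Both $\cC_{hf}$ and $\cC_{hfd}$ are closed under sums and equivalences, hence
under $T$. For a diagram $B\xleftarrow{f}A\xrightarrow{g}N$, let
$Z(f,g)=T(f)\cup_AT(g)$, glued along the front inclusions. This construction
commutes with sums and preserves bl-finiteness. By gluing, it preserves
pointwise equivalences, and $Z(f,g)\simeq B\cup_AN$ when $f$ is a cofibration.
So it suffices to show that both categories are closed under $Z$.

If $A,B,N\in\cC_{hf}$, choose equivalences $u\colon A_0\to A$,
$v\colon B\to B_0$ and $w\colon N\to N_0$ with $A_0,B_0,N_0$ bl-finite. Then
\[
 Z(f,g)\xleftarrow{\ \simeq\ }Z(fu,gu)\xrightarrow{\ \simeq\ }Z(vfu,wgu),
\]
and the last module is bl-finite. If $A,B,N\in\cC_{hfd}$, add a diagram of
complements with zero maps. By the previous case, $Z(f,g)$ is then a summand of
an object of $\cC_{hf}$. This proves the first assertion of
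Theorem~\ref{thm:finite}.

\subsection{Algebraic K-theory}
As in \cite{U}, we use two general theorems.

\medskip\noindent
\textbf{Approximation} \cite[1.6.7]{Wa}. \emph{Let
$J\colon\mathcal A\to\mathcal B$ be an exact functor between Waldhausen
categories satisfying the saturation axiom, where $\mathcal A$ has a cylinder
functor satisfying the cylinder axiom. Suppose that $J$ reflects weak
equivalences, and that each map $JA\to B$ factors as $x'\circ J(a)$ with $a$ a
cofibration and $x'$ a weak equivalence. Then $J$ induces an equivalence on
K-theory.}

\medskip\noindent
\textbf{Cofinality} \cite[1.10.1]{TT}. \emph{Let $\mathcal B$ be a Waldhausen
category with a cylinder functor satisfying the cylinder axiom, and let
$\lambda\colon K_0(\mathcal B)\to\Pi$ be a surjection of abelian groups. Let
$\mathcal B^\lambda$ be the full subcategory of objects whose class is killed
by $\lambda$, with the inherited structure. Then there is a homotopy fiber
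sequence $K(\mathcal B^\lambda)\to K(\mathcal B)\to H\Pi$, where $H\Pi$ is the
Eilenberg--Mac\,Lane spectrum.}

\begin{proof}[End of the proof of Theorem~\ref{thm:finite}]
The approximation step is the one in \cite[Section~8.3]{U}. Let
$x\colon A\to B$ have $A\in\cC_f$ and $B\in\cC_{hf}$. Choose an equivalence
$v\colon B\to B_0$ with $B_0$ bl-finite, and a homotopy inverse $w$. A homotopy
from $x$ to $wvx$, together with $w$, defines $x'\colon T(vx)\to B$. It
restricts to $x$ on the front inclusion. It restricts to $w$ on the back
inclusion, so it is an equivalence. Hence $K(\cC_f)\to K(\cC_{hf})$ is an
equivalence.

For cofinality we use a standard quotient monoid; compare \cite{Th}. Identify
objects $M,N$ of $\cC_{hfd}$ when $M\oplus W\simeq N\oplus W'$ for some
$W,W'\in\cC_{hf}$. By Lemma~\ref{lem:complement}, the classes $[M]$ form an
abelian group $\Pi$ under $\oplus$. Since $\cC_{hf}$ is closed under quotients
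by cofibrations,
\[
 [M]=0\iff M\oplus W\in\cC_{hf}\text{ for some }W\in\cC_{hf}
 \iff M\in\cC_{hf}.
\]
Given a cofiber sequence $A\cof B\to Q$ in $\cC_{hfd}$, choose a complement
$A'$ of $A$ and a complement $B'$ of $B\oplus A'$. In the cofiber sequence
\[
  A\oplus A'\cof B\oplus A'\oplus B'\longrightarrow Q\oplus B'
\]
the first two terms lie in $\cC_{hf}$, hence so does the third. Thus
$[Q]=-[B']=[B]+[A']=[B]-[A]$. The group $K_0$ is presented by the objects,
modulo equivalences and cofiber sequences \cite[1.5.6]{TT}. So $M\mapsto[M]$
defines a surjection $\lambda\colon K_0(\cC_{hfd})\to\Pi$ with
$\cC_{hfd}^\lambda=\cC_{hf}$. The cofinality sequence shows that
$K_i(\cC_{hf})\to K_i(\cC_{hfd})$ is bijective for $i\geq1$ and injective for
$i=0$.
\end{proof}

\end{document}
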